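# Gaussian Intersymbol Interference Channels With Mismatch: Capacity Within a Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the mismatch capacity of a Gaussian intersymbol interference (ISI) channel whose decoder uses a wrong impulse response. Our upper bound is a water-filling formula, and we achieve at least half of it for every channel, decoder and power. The bounds always have the same slope at zero power, and they coincide when the ratio of the true and assumed frequency responses is real. Our achievable rate strictly exceeds those of Huleihel, Salamatian, Merhav and Médard, optimized over all orders, unless the two responses are proportional or the capacity is zero. When the ratio is not real, their rates are bounded in the power, whereas a nonzero capacity is shown to grow logarithmically. We bound the pre-log factor and determine it for a class of channels. Finally, we prove the Csiszár–Narayan conjecture for this model. A single-letter formula for arbitrary phase errors remains open.

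## I. Introduction

A receiver with a fixed decoding metric supports reliable communication up to a rate known as the mismatch capacity; see [2] and the survey [3]. The basic lower bounds are the generalized mutual information (GMI) and the LM rate [2], [4], [5]. They can be improved by coding over superalphabets [6], by product codebooks [7], and by superposition coding [8], [9]. Single-letter upper bounds based on auxiliary channels are more recent [10]–[12], and concern memoryless channels. Csiszár and Narayan [6] conjectured that random coding over growing superalphabets is optimal. This was proved for stochastic decoders in [13], but is open for maximum-metric decoding over discrete memoryless channels [14].

For the Gaussian ISI channel, Abou-Faycal [15] analyzed i.i.d. codebooks. Huleihel, Salamatian, Merhav and Médard [1] obtained computable rates for autoregressive and fixed composition ensembles of any order. To our knowledge these are the best computable lower bounds for the model, and no computable upper bound below the matched capacity has been given for general ISI coefficients.

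We first improve the achievable rate (Theorem 1). Narrow frequency bands receive separate codebooks, following Lapidoth's idea for parallel channels [7]. This removes the effect of amplitude errors and leaves a fixed phase offset in each band, a model that goes back to [2]. We counter the offset in two ways. One is a superposition code with many layers, whose rate under the given decoder we compute explicitly. (Many layers were used in [16] to bound a mutual information under fading.) The other is to repeat a symbol at frequencies whose phase errors cancel. In this way, even a band that can carry no information by itself becomes useful.

We then prove a converse (Theorem 2). The closest earlier argument is that of Somekh-Baruch [12] for discrete memoryless channels. From it we take the idea of drawing a competing codeword given an auxiliary output and symmetrizing. Here we identify a suitable auxiliary ISI channel and replace the method of types by two lemmas that allow memory and continuous inputs.

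The same lemmas give two further results. Applied to a non-symmetric coupling, built from Eldan's stochastic localization [17], [18], they bound the pre-log factor (Theorem 3). They also show that the multi-letter GMI is the exact capacity (Theorem 4).

Sections II and III fix the notation and the model, and Section IV states the results. Theorem 1 is proved in Section V, and Section VI concludes. The remaining proofs are in the appendices.

## II. Notation Conventions

Logarithms are natural, $j=\sqrt{-1}$, $[t]_+=\max(t,0)$, and $\langle u,v\rangle=\sum_m\bar u_mv_m$. For a random vector, $\mathrm{Var}(X)=\mathbb E\|X-\mathbb EX\|^2$, and $\mathsf H(X)$ is its entropy. The uniform probability measure on $[0,\pi]$ is $\mu$.

The unitary DFT of $x\in\mathbb R^n$ is $\hat x(\nu)$, where $\nu$ runs over the multiples of $2\pi/n$ in $(-\pi,\pi]$. If $F(-\nu)=\overline{F(\nu)}$, then $\mathbf C_F$ is the real circulant matrix that multiplies $\hat x(\nu)$ by $F(\nu)$.

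## III. Problem Setting

As in [1], the channel is
$$y_t=\sum_{i=0}^Kh_ix_{t-i}+w_t,\qquad 1\le t\le n,\tag{1}$$
where $x_t=0$ for $t\le0$ and the $w_t$ are i.i.d. $\mathcal N(0,\sigma^2)$. We write $y=\mathbf Hx+w$. The decoder assumes coefficients $\alpha_0,\dots,\alpha_K$, with Toeplitz matrix $\mathbf A$, and minimizes $\|y-\mathbf Ax\|$ over the codebook. Equivalently, it maximizes
$$q(x,y)=\langle\mathbf Ax,y\rangle-\tfrac12\|\mathbf Ax\|^2.\tag{2}$$
The rule for ties is immaterial. Messages are equiprobable, and the average codeword energy is at most $nP$, where $P>0$. The mismatch capacity $C(P)$ is the supremum of the rates attainable with vanishing average error probability.

Let $H(\nu)=\sum_kh_ke^{-jk\nu}$ and $A(\nu)=\sum_k\alpha_ke^{-jk\nu}$. We assume that neither is identically zero, since otherwise $C(P)=0$. Define
$$G=H\bar A,\qquad\theta=\arg G\in(-\pi,\pi],\qquad g=|H|^2[\cos\theta]_+^2,\tag{3}$$
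with $\theta=g=0$ at the finitely many zeros of $G$.

The vector $(\mathbf H-\mathbf C_H)x$ vanishes outside its first $K$ entries and depends only on the last $K$ entries of $x$. The same holds for $\mathbf A-\mathbf C_A$.

## IV. Main Results

### A. Achievable Rates

For $\rho\ge0$ and $|\theta|<\pi/2$, let
$$r(\theta,\rho)=\log(1+\rho)-\int_0^\rho\frac{2\sin^2\theta\;dt}{1+t\sin^2\theta+\sqrt{1+t(2+t)\sin^2\theta}},\tag{4}$$
and let $r=0$ for other $\theta$. The square root is at least $1+t\sin^2\theta$. Hence, for $|\theta|<\pi/2$,
$$r(\theta,\rho)\ge\log\frac{1+\rho}{1+\rho\sin^2\theta},\tag{5}$$
strictly if $\theta\neq0$ and $\rho>0$. The right side is the familiar rate of a single spherical codebook under a phase offset.

A *pattern* is a finite list $p=(\nu_i,S_i)_{i=1}^k$ with $\nu_i\in[-\pi,\pi]$ and $S_i>0$. It describes one complex symbol, sent with power $S_i$ at each frequency $\nu_i$. Put
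$$\kappa=\sum_iS_iG(\nu_i),\qquad a=\sum_iS_i|A(\nu_i)|^2,\qquad\rho=\frac{|\kappa|^2}{\sigma^2a}.\tag{6}$$
Let $r(p)=r(\arg\kappa,\rho)$ if $\mathrm{Re}\,\kappa>0$, and $r(p)=0$ otherwise. An *allocation* is a Borel measure $\lambda$ on patterns such that, for all Borel $E\subseteq[0,\pi]$,
$$\int\#\{i:|\nu_i|\in E\}\,d\lambda\le\mu(E),\qquad\int\sum_iS_i\,d\lambda\le P.\tag{7}$$

**Theorem 1.** For the channel (1), the metric (2) and every allocation $\lambda$,
$$C(P)\ge\frac12\int r(p)\,d\lambda(p).\tag{8}$$
In particular, $C(P)\ge\underline C(P)$, where
$$\underline C(P)=\sup_{S\ge0,\ \int S\,d\mu\le P}\ \frac12\int\max\left\{r\Big(\theta,\frac{S|H|^2}{\sigma^2}\Big),\ \frac12\log\Big(1+\frac{2Sg}{\sigma^2}\Big)\right\}d\mu.\tag{9}$$

To obtain (9) from (8), use the pattern $(\nu,S(\nu))$ with measure $d\mu$ where the first term is larger. Elsewhere use $((\nu,S(\nu)),(-\nu,S(\nu)))$ with measure $d\mu/2$. The latter pattern has $\kappa=2S\,\mathrm{Re}\,G$, so its phase error cancels, just as for real signaling on a complex channel.

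Let $R_{\rm old}(P)$ be the supremum of the rates $\bar I_1$ and $\bar I_2$ of [1, Ths. 1 and 2], over all orders and all parameters. The following comparison is proved in Appendix B.

**Proposition 1.** We have $R_{\rm old}(P)\le\underline C(P)$. The inequality is strict unless $H/A$ is constant or $g\equiv0$. If $G$ is not real-valued, then
$$\sup_PR_{\rm old}(P)\le-\int_{\{\cos\theta>0\}}\log|\sin\theta|\,d\mu<\infty.\tag{10}$$

### B. Upper Bounds

Define
$$\overline C(P)=\max_{S\ge0,\ \int S\,d\mu\le P}\ \frac12\int\log\Big(1+\frac{Sg}{\sigma^2}\Big)d\mu.\tag{11}$$
If $g\not\equiv0$, the maximizer is $S^*=[\zeta-\sigma^2/g]_+$, where the water level $\zeta$ is set by $\int S^*d\mu=P$. Otherwise put $S^*=0$. Appendix C contains the proof of the converse.

**Theorem 2.** For the channel (1) and the metric (2), $C(P)\le\overline C(P)$.

**Corollary 1.**

1. In all cases, $\frac12\overline C(P)\le\frac12\overline C(2P)\le C(P)\le\overline C(P)$.
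2. The gap satisfies $\overline C(P)-C(P)\le\frac12\int\log(1+S^*|H|^2\sin^2\theta/\sigma^2)\,d\mu$. In particular, $C(P)=\overline C(P)$ if $G$ is real-valued.
3. $C(P)>0$ if and only if $\mathrm{Re}\,G>0$ somewhere, and $\lim_{P\to0}C(P)/P=\operatorname{ess\,sup}g/(2\sigma^2)$.
4. $C(P)$ equals the matched capacity if and only if $G$ is real-valued, and nonnegative on the band used by matched water-filling.

*Proof.* The second term in (9) gives item 1, and item 3 follows from it. The first term, with (5), gives item 2 and hence sufficiency in item 4.

Conversely, suppose that $\overline C(P)$ equals the matched capacity. Since $g\le|H|^2$, the spectrum $S^*$ is the matched optimum, and $g=|H|^2$ almost everywhere on its support. So $G\ge0$ there, and the trigonometric polynomial $\mathrm{Im}\,G$ vanishes identically. ∎

Item 2 gives the capacity whenever $h$ and $\alpha$ are symmetric about the same point. For $h=(1,1,1)$ and $\alpha=(0,1,0)$, for instance, one water-fills with gain $(1+2\cos\nu)^2$ over $|\nu|<2\pi/3$ only.

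We turn to high power. Let $d_-$ and $d_+$ be the lower and upper limits of $C(P)/(\frac12\log P)$ as $P\to\infty$, and let $\mu_+=\mu\{\cos\theta>0\}$.

**Theorem 3.** For the channel (1) and the metric (2),
$$\int_{\{\cos\theta>0\}}\max\Big\{\frac12,\frac{1-|\sin\theta|}{1+|\sin\theta|}\Big\}d\mu\le d_-\le d_+\le\min\Big\{\mu_+,\int\cos^2\frac\theta2\,d\mu\Big\}.\tag{12}$$
Moreover, $d_-=d_+=\mu_+$ if
$$\mu\{0<\cos\theta<t\}\le\mu\{-t<\cos\theta<0\}\quad\text{for all }0<t\le1.\tag{13}$$

The proof is in Appendix D. By (12), any phase error lowers the pre-log below one, and the loss vanishes as the error tends to zero uniformly. In particular, $\overline C$ is not always the capacity.

As an example, let $H=e^{-j\nu}$ and $A=1$, so that the decoder's timing is off by one symbol. By (10), the rates of [1] never exceed $\frac12\log2$. But (13) holds with $\mu_+=\frac12$, so $C(P)\sim\frac14\log P$.

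### C. A Multi-Letter Formula

Let $\mathcal Q_n$ consist of the finitely supported laws $Q$ on $\mathbb R^n$ under which the last $K$ entries are zero and $\mathbb E\|X\|^2<nP$. With $X\sim Q$ and $Y=\mathbf HX+W$, define
$$I_{\rm GMI}(Q)=\sup_{s\ge0}\mathbb E\log\frac{e^{sq(X,Y)}}{\sum_xQ(x)e^{sq(x,Y)}}.\tag{14}$$

**Theorem 4.** For the channel (1) and the metric (2),
$$C(P)=\sup_n\ \sup_{Q\in\mathcal Q_n}\frac1nI_{\rm GMI}(Q).$$

The LM rate is achievable and is at least the GMI. Theorem 4 therefore establishes the Csiszár–Narayan conjecture for this model. It is proved in Appendix E.

## V. Proof of Theorem 1

The building block is a code for a fixed phase offset, constructed in Appendix A.

**Lemma 1.** Let $|\theta|<\pi/2$, $\rho>0$ and $0<R<r(\theta,\rho)$. There exist $\epsilon>0$ and, for all large $N$, a random codebook of at least $e^{NR}$ vectors in $\mathbb C^N$ with the following properties. Each codeword is uniform on the sphere $\|z\|^2=N\rho$. If $z$ is the codeword of a given message and $v=e^{j\theta}z+\xi$, with independent noise $\xi\sim\mathcal{CN}(0,I)$, then
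$$\mathrm{Re}\langle z-z',v\rangle\ge\epsilon N\quad\text{for all other codewords }z'$$
with probability tending to one, uniformly in the message.

*Construction.* Fix $\delta\in(0,1)$. By inner regularity, we may assume that $\lambda$ is carried by a compact set on which $\mathrm{Re}\,\kappa>0$. There $r(p)$ is continuous and positive. For each pattern $p^0$ in this set, apply Lemma 1 with its parameters $(\arg\kappa,\rho)$ and with $R=(1-\delta)r(p^0)$. Let $\eta(p^0)>0$ be a tolerance, chosen below.

By compactness, the set splits into finitely many Borel cells, each with a reference pattern $p^0$, such that every $p$ in the cell has the same length as $p^0$ and
$$|\nu_i-\nu_i^0|<\eta(p^0),\qquad r(p^0)\ge(1-\delta)r(p),\qquad(1-\delta)\sum_iS_i^0\le\sum_iS_i.$$
Partition $[0,\pi]$ into intervals shorter than all these tolerances. Refine the cells so that, within each cell and for each $i$, the sign of $\nu_i$ and the interval containing $|\nu_i|$ are fixed. Discard null cells.

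A cell of mass $\ell$ receives $N=\lfloor(1-\delta)n\ell/2\rfloor$ symbols. For each $i$, give its $m$th symbol a DFT frequency $\nu_{m,i}\notin\{0,\pi\}$ with the prescribed sign and interval. An interval $E$ contains $n\mu(E)/2-O(1)$ such frequencies. By (7), all the $|\nu_{m,i}|$, over all cells, can therefore be chosen distinct.

Each cell encodes its own message into a codeword $z$ of Lemma 1. Set
$$\hat x(\nu_{m,i})=\sqrt{S_i^0/\rho}\;z_m,\qquad\hat x(-\nu_{m,i})=\overline{\hat x(\nu_{m,i})},$$
and set unused frequencies to zero. A cell contributes energy $2N\sum_iS_i^0$, so $\|x\|^2\le nP$. The total rate is at least $\frac12(1-\delta)^3\int r\,d\lambda-o(1)$.

*The circulant channel.* First replace $\mathbf H,\mathbf A$ by $\mathbf C_H,\mathbf C_A$. The metric is then a sum over cells. In a given cell, let $\kappa,a,\rho$ belong to $p^0$. Let $\kappa_m,a_m$ be given by (6) with powers $S_i^0$ and frequencies $\nu_{m,i}$. Since $\sqrt{\sigma^2a/\rho}=|\kappa|/\rho$, a candidate $z'$ contributes $2|\kappa|/\rho$ times
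$$\mathrm{Re}\sum_m\bar z'_m\Big(\frac{\kappa_m}{|\kappa|}z_m+\sqrt{\frac{a_m}a}\,\xi_m\Big)-\frac1{2|\kappa|}\sum_ma_m|z'_m|^2,\tag{15}$$
where the $\xi_m$ are i.i.d. $\mathcal{CN}(0,1)$.

We have $|\nu_{m,i}-\nu_i^0|<2\eta(p^0)$ and $\|z\|^2=\|z'\|^2=N\rho$. Choose $\eta(p^0)$ so small that, on the event $\|\xi\|^2\le2N$, expression (15) is within $\epsilon N/4$ of
$$\mathrm{Re}\langle z',e^{j\arg\kappa}z+\xi\rangle-\frac{aN\rho}{2|\kappa|}$$
for all $z'$. This choice depends only on $p^0$ and $\delta$. By Lemma 1, there is $\epsilon_0>0$ such that, with probability tending to one, the true codeword beats every other codeword by at least $\epsilon_0n$.

*Edge effects.* The real coordinates of a uniform point on a sphere are uncorrelated. Hence every time sample of a cell's signal has second moment $O(1)$. Delete from each cell's codebook the words for which one of the first $K$ or last $K$ samples exceeds $n^{1/4}$ in modulus. The expected deleted fraction is $O(n^{-1/2})$.

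The residuals $\mathbf Hx+w-\mathbf Ax'$ and $\mathbf C_Hx+w-\mathbf C_Ax'$ differ only in their first $K$ entries. For surviving words these entries are $O(n^{1/4})$ whenever $\max_{t\le K}|w_t|\le n^{1/4}$. Metric differences then change by $O(\sqrt n)$, which is less than the margin.

Some realization of the codebooks has both vanishing deleted fractions and vanishing average probability of losing the margin. Its surviving product code has the same asymptotic rate and is reliable on (1). Letting $\delta\to0$ proves (8). ∎

## VI. Conclusions

We have determined the mismatch capacity of every Gaussian ISI channel within a factor of two, and exactly in multi-letter form. Explicit formulas hold when $H/A$ is real, to first order at low power, and to first order at high power under (13). We have not obtained a single-letter formula for general phase errors. Closing the gap in (12) would be a first step toward one.

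## Appendix A: Proof of Lemma 1

*The rate profile.* By continuity, choose $s\in(|\sin\theta|,1)$ with $r(\arcsin s,\rho)>R$. Let $c=\sqrt{1-s^2}$, so that $c<\cos\theta$. For $t\ge0$ define
$$\Delta=\sqrt{1+s^2t(2+t)},\qquad u=\frac{s^2}{1+s^2t+\Delta},\qquad\gamma=\exp\Big(-\int_0^tu\Big),$$
and put $f=(1+t)\gamma^2$ and $F=ct\gamma$. Then $f(0)=1$ and $\log f(\rho)=r(\arcsin s,\rho)$.

Since $\Delta^2-1=s^2t(2+t)$,
$$(1+\Delta+s^2t)(1+\Delta-s^2t-2s^2)=c^2(1+\Delta)^2.$$
Dividing by $(1+\Delta+s^2t)^2$ gives $1-2(1+t)u=c^2(1-tu)^2$, which says that $f'=(F')^2$.

The function $tu=s^2/(1/t+s^2+\Delta/t)$ is increasing and smaller than one. So $F'=c\gamma(1-tu)$ is positive and decreasing, and $f$ is strictly increasing and concave.

Let $\tau=\rho/L$, $t_k=k\tau$ and $f_k=f(t_k)$. As $L\to\infty$, the ratio of $\sqrt{\tau(f_k-f_{k-1})}$ to $F(t_k)-F(t_{k-1})$ tends to one uniformly in $k$, because $F'$ is continuous and positive on $[0,\rho]$. Also $F\sqrt{(1+t)/f}=ct$. Fix $c'\in(c,\cos\theta)$. We can therefore fix $L$ such that
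$$\sqrt{\tau(1+t_l)}\;\sum_{k=1}^l\sqrt{\frac{f_k-f_{k-1}}{f_l}}\le c't_l,\qquad1\le l\le L.\tag{A.1}$$

*The code.* Choose $\delta>0$ with $(1-\delta)\log f(\rho)>R$. Build a tree with layers $L,L-1,\dots,1$, counted from the root, whose branching number into layer $k$ is
$$M_k=\big\lfloor(f_k/f_{k-1})^{(1-\delta)N}\big\rfloor.$$
Each node in layer $k$ draws a unit vector $e_k$ uniformly from the complex orthogonal complement of its ancestors' vectors. The draws are conditionally independent. The codeword of a leaf is $z=\sqrt{N\tau}\sum_ke_k$, summed along its path. It is uniform on the required sphere, and there are at least $e^{NR}$ leaves for large $N$.

*Decoding.* Let $(e_k)$ be the transmitted path, and let $v_l$ be the projection of $v$ onto $V_l=\{e_{l+1},\dots,e_L\}^\perp$. With probability tending to one, for all $l$,
$$\|v_l\|^2=N(1+t_l+o(1)),\qquad\sqrt{N\tau}\sum_{k\le l}\mathrm{Re}\langle e_k,v\rangle=N(t_l\cos\theta+o(1)).\tag{A.2}$$

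Condition on this path and on $\xi$. For a competitor that first leaves the path in layer $l$, the vectors $e'_l,\dots,e'_1$ form a uniformly random orthonormal frame in $V_l$. Put $\chi_i=|\langle e'_i,v\rangle|/\|v_l\|$. For $k\le l$, the sum $\sum_{i=k}^l\chi_i^2$ has law $\mathrm{Beta}(l-k+1,\,N-L+k-1)$. Integrating its density gives
$$\Pr\Big\{\sum_{i=k}^l\chi_i^2>1-x\Big\}\le N^Lx^{N-L},\qquad0<x<1.$$

Take $x=f_{k-1}/f_l$. There are at most $M_k\cdots M_l\le x^{-(1-\delta)N}$ such partial paths. By the union bound, with probability tending to one, every competitor satisfies
$$\sum_{i=k}^l\chi_i^2\le\sum_{i=k}^lb_i^2\quad\text{for all }k\le l,\qquad\text{where }b_i=\sqrt{\frac{f_i-f_{i-1}}{f_l}}.\tag{A.3}$$

By concavity, $1/b_i$ is nondecreasing, so $1/b_i=\sum_{k\le i}d_k$ with all $d_k\ge0$. Summing (A.3) with weights $d_k$ gives $\sum_i\chi_i^2/b_i\le\sum_ib_i$. Cauchy–Schwarz then gives $\sum_i\chi_i\le\sum_ib_i$. By (A.1) and (A.2),
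$$\sqrt{N\tau}\sum_{i\le l}\mathrm{Re}\langle e'_i,v\rangle\le N(c't_l+o(1)).$$
The layers above $l$ contribute equally to both codewords. The lemma follows with $\epsilon=\tau(\cos\theta-c')/2$. ∎

## Appendix B: Proof of Proposition 1

For $S\ge0$, $v>0$ and $\omega\ge0$, let $S_Y=S|H|^2+\sigma^2$ and
$$J(S,v,\omega)=\log v+1-v+2\omega S\,\mathrm{Re}\,G-\frac{\omega^2SS_Y|A|^2}v.$$
In the notation of [1], the input spectrum $S=S_X$ satisfies $\log\eta^2=\int\log S\,d\mu$ and $\gamma_k=\int S\cos(k\nu)\,d\mu$. Substitute $v=2Sf_\omega$ in the formula for $\bar I_1$. Substitute $v=2Sg_{\boldsymbol\omega}$ and $\omega=\omega_{p+1}$ in the formula for $\bar I_2$. Both rates become suprema of
$$\frac12\int J(S(\nu),v(\nu),\omega)\,d\mu$$
over certain triples in which $\int S\,d\mu=P$ and $\omega$ does not depend on $\nu$.

Maximizing pointwise, first in $\omega$ and then in $v$, gives
$$J\le\log v+1-v+\frac{vSg}{S_Y}\le-\log\Big(1-\frac{Sg}{S_Y}\Big)=:J_0(S).\tag{B.1}$$
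If $Sg>0$, the unique maximizers are $\omega=v\,\mathrm{Re}\,G/(S_Y|A|^2)$ and $v=(1-Sg/S_Y)^{-1}$.

Where $g=0$, we have $J_0=0$. Elsewhere $J_0$ is the right side of (5) with $\rho=S|H|^2/\sigma^2$. This proves $R_{\rm old}\le\underline C$. It also proves (10), since $J_0\le-\log\sin^2\theta$, and $\log|\mathrm{Im}\,G|$ is integrable when $\mathrm{Im}\,G\not\equiv0$.

For strictness, assume $g\not\equiv0$ and consider two cases.

*$G$ is not real.* Where $g>0$, the function $J_0$ is increasing and strictly concave, with derivative at most $1/S$. So $\int J_0(S)\,d\mu$ attains its maximum under the power constraint, at the solution of the Lagrange conditions. Since $\sin\theta\ne0$ almost everywhere, (5) is strict on a set of positive measure for this spectrum. Hence $R_{\rm old}<\underline C$.

*$G$ is real.* Now $J_0=\log(1+Sg/\sigma^2)$ and $\underline C=\overline C$. Suppose that triples $(S_k,v_k,\omega_k)$ approach $\overline C$. The nonnegative functions
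$$[J_0(S^*)-S^*/\zeta]-[J(S_k,v_k,\omega_k)-S_k/\zeta]$$
tend to zero in $L^1$, and so almost everywhere along a subsequence. At almost every $\nu$ with $S^*>0$, strict concavity and (B.1) force, in turn, $S_k\to S^*$, $v_k\to1+S^*g/\sigma^2$ and $\omega_k\to H/(\sigma^2A)$. But $\omega_k$ does not depend on $\nu$. So $H/A$ is constant on a set of positive measure, and is therefore constant. ∎

## Appendix C: Proof of Theorem 2

We may assume $C(P)>0$. Fix $0<R<C(P)$, and take codes of a larger rate with average error probabilities $e_n\to0$. Let $\delta_n=\max(e_n,1/n)^{1/3}$.

By Markov's inequality, a fraction at least $\delta_n/(1+\delta_n)-\delta_n^2$ of the codewords have energy at most $nP(1+\delta_n)$ and error probability at most $\delta_n$. Their last $K$ entries lie in $O(n^{K/2})$ unit cubes. For large $n$ we can therefore keep a set $\mathcal C_n$ of $\lceil e^{nR}\rceil$ such codewords whose last $K$ entries lie in one unit cube. These codes are also used in Appendices D and E.

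**Lemma 2.** Let $X$ be uniform on $\mathcal C_n$, let $W\sim\mathcal N(0,\sigma^2I)$ be independent of $X$, and let $Y=\mathbf HX+W$. Then
$$\mathbb E\Big[\max_{x\in\mathcal C_n}q(x,Y)-q(X,Y)\Big]=o(n).\tag{C.1}$$
If $X'$ is uniform on $\mathcal C_n$ and arbitrarily coupled with $(X,W)$, then, uniformly in the coupling,
$$\mathbb E\langle\mathbf C_A(X'-X),\ \mathbf C_HX+W\rangle\le o(n).\tag{C.2}$$

*Proof.* The variable in (C.1) has $L^2$ norm $O(n)$ and is nonzero with probability at most $\delta_n$. Cauchy–Schwarz gives (C.1).

Since $X$ and $X'$ have the same law, the quadratic terms of $q$ cancel in expectation. Thus $\mathbb E\langle\mathbf A(X'-X),Y\rangle\le o(n)$. By the cube condition, $\mathbf A(X'-X)$ is within $O(1)$ of $\mathbf C_A(X'-X)$. Likewise, $\mathbf HX$ is within $O(1)$ of $\mathbf C_HX+e$ for a deterministic vector $e$. The bounded errors contribute $O(\sqrt n)$, and $e$ contributes nothing because $\mathbb E(X'-X)=0$. ∎

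**Lemma 3.** Let $F$ be conjugate symmetric, with $|F|\ge\epsilon|G|$ for some $\epsilon>0$, and let $0<\beta<1$. There is a constant $b$, independent of $n$ and $P$, such that, uniformly over all laws of $X$ on $\mathcal C_n$,
$$\mathsf H(X)\le b\,\mathrm{Var}(\mathbf C_FX)+n\Gamma(\beta,P)+o(n),\qquad\Gamma(\beta,P)=\frac\beta2\log\Big(1+\frac{\|H\|_\infty^2P}{\beta\sigma^2}\Big).$$

*Proof.* Every codeword has error probability at most $\delta_n$. Fano's inequality therefore gives $\mathsf H(X)\le I(X;Y)+o(n)$, uniformly in the law of $X$.

Let $\Pi$ project onto the DFT frequencies where $|G|<\tau$. Choose $\tau>0$ so that its rank is at most $\beta n$ for large $n$. Subadditivity of differential entropy and the Gaussian maximum entropy bound give
$$I(X;Y)\le n\Gamma(\beta,P(1+\delta_n))+\frac{\mathrm{Var}((I-\Pi)\mathbf HX)}{2\sigma^2}.$$
By the cube condition, the last variance is at most
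$$2\,\mathrm{Var}((I-\Pi)\mathbf C_HX)+O(1)\le\frac{2\|H\|_\infty^2}{\epsilon^2\tau^2}\mathrm{Var}(\mathbf C_FX)+O(1).\qquad∎$$

To prove the theorem, fix $\eta>0$ and define the auxiliary response
$$B=A\Big(\eta+\frac{[\mathrm{Re}\,G]_+}{|A|^2}\Big),$$
with $B=0$ where $A=0$. Then $|B|=\sqrt g+\eta|A|$ and $\mathrm{Re}(\bar A(B-H))\ge\eta|A|^2$.

Let $T=\mathbf C_BX+W$, with the same noise $W$ as in $Y$. Draw $X'$ from the posterior of $X$ given $T$, conditionally independently of $X$. Then $V=X'-X$ satisfies $\mathbb E[V|T]=0$. Moreover, $\mathbf C_HX+W=T-\mathbf C_{B-H}X$. Since $(X,X')$ is exchangeable, the left side of (C.2) equals
$$-\mathbb E\langle\mathbf C_AV,\mathbf C_{B-H}X\rangle=\tfrac12\mathbb E\langle\mathbf C_AV,\mathbf C_{B-H}V\rangle\ge\tfrac\eta2\mathbb E\|\mathbf C_AV\|^2=\eta\,\mathbb E\,\mathrm{Var}(\mathbf C_AX|T).$$
So this expected conditional variance is $o(n)$.

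Apply Lemma 3 with $F=A$ to each posterior, average, and let $\beta\to0$. This gives $\mathsf H(X|T)=o(n)$. By the Gaussian entropy bound and Hadamard's inequality in the DFT basis,
$$nR\le I(X;T)+o(n)\le\frac12\sum_\nu\log\Big(1+\frac{|B(\nu)|^2\,\mathbb E|\hat X(\nu)|^2}{\sigma^2}\Big)+o(n).$$

For $\zeta>0$, the function $\psi_\zeta(t)=\max_{S\ge0}\{\log(1+St/\sigma^2)-S/\zeta\}$ is continuous. The response $B$ is bounded and has finitely many discontinuities, so Riemann sums converge. Hence
$$2R\le P/\zeta+\int\psi_\zeta(|B|^2)\,d\mu.$$
Let $\eta\to0$, and take $\zeta$ to be the water level (or let $\zeta\to\infty$ if $g\equiv0$). The right side becomes $2\overline C(P)$. ∎

## Appendix D: Proof of Theorem 3

By (4), $r(\theta,\rho)/\log\rho\to(1-|\sin\theta|)/(1+|\sin\theta|)$ as $\rho\to\infty$, for $|\theta|<\pi/2$. The lower bound in (12) follows from (9) with $S\equiv P$ and Fatou's lemma. Theorem 2 and Jensen's inequality give $d_+\le\mu_+$. Two claims remain.

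### Attaining $\mu_+$ under (13)

The cases $\mu_+=0$ and $G$ real are settled by the bounds just proved. Otherwise $\mathrm{Re}\,G$ and $\mathrm{Im}\,G$ are nonzero trigonometric polynomials, one even and one odd. They are linearly independent, so $\cos\theta$ has no atoms under $\mu$.

The functions $F_\pm(t)=\mu\{0<\pm\cos\theta<t\}$ are therefore continuous, with $F_+\le F_-$ and $F_+(1)=\mu_+\le\frac12$. On $\{\pm\cos\theta>0\}$, the rank $F_\pm(|\cos\theta|)$ maps $\mu$ to Lebesgue measure on $(0,F_\pm(1))$.

Fix $0<\epsilon<\mu_+$. For $0<t<\mu_+-\epsilon$, draw $\nu_1$ from the positive set conditionally on rank $t+\epsilon$, and $\nu_2$ from the negative set conditionally on rank $t$. Integrating over $t$ gives a measure of mass $\mu_+-\epsilon$ that satisfies the first condition in (7).

Write $\theta_i=\theta(\nu_i)$. Almost surely $F_-(\cos\theta_1)\ge t+\epsilon>F_-(-\cos\theta_2)$, so $|\theta_1|+|\theta_2|<\pi$. Change the signs of the frequencies so that $\theta_1>0>\theta_2$, and take
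$$S_1=\frac{P|\mathrm{Im}\,G(\nu_2)|}{\|G\|_\infty},\qquad S_2=\frac{P|\mathrm{Im}\,G(\nu_1)|}{\|G\|_\infty}.$$
The power constraint holds because the mass is at most $\frac12$. The imaginary parts in (6) cancel, and
$$\kappa=\frac{P|G(\nu_1)G(\nu_2)|}{\|G\|_\infty}\sin(\theta_1-\theta_2)>0.$$
Thus $r(p)=\log(1+\rho)$, with $\rho$ a positive multiple of $P$. By (8) and Fatou's lemma, $d_-\ge\mu_+-\epsilon$. Now let $\epsilon\to0$.

### The bound $d_+\le\int\cos^2(\theta/2)\,d\mu$

Fix $P>1$ and $\eta>0$, and let $X$ be uniform on $\mathcal C_n$. Put
$$\phi=1+\cos\theta+\eta,\quad D=\sqrt{|G|\phi},\quad Z=\mathbf C_DX,\quad U=\mathbf C_{e^{j\theta}},\quad\Lambda=\mathbf C_{1/\phi}.$$
The matrix $U$ is orthogonal, $\Lambda$ is positive definite, and they commute. Also $\mathbf C_A^T\mathbf C_H=\mathbf C_D\Lambda U\mathbf C_D$. Any $Z'$ with the law of $Z$ can be written as $\mathbf C_DX'$ with $X'$ uniform on $\mathcal C_n$. Taking $W$ independent of $(X,X')$ in (C.2) gives, uniformly in the coupling,
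$$\mathbb E\langle Z'-Z,\Lambda UZ\rangle\le o(n).\tag{D.1}$$

Observe $T_u=uZ+N_u$, where $N$ is an independent standard Brownian motion. Let $m_u=m(u,T_u)$ and $Q_u$ be the posterior mean and covariance of $Z$, and let $M(u)=\mathbb E\operatorname{tr}Q_u$. For finitely supported $Z$, we use the following standard facts [17]–[19].

- The innovation $B_u=T_u-\int_0^um_t\,dt$ is a standard Brownian motion, and $T$ is the unique strong solution of $dT_u=m(u,T_u)\,du+dB_u$.
- We have $dm_u=Q_u\,dB_u$, and $m_u\to Z$ almost surely and in $L^2$.
- We have $I(X;T_1)=\frac12\int_0^1M(u)\,du$.

The estimators $T_u/u$ and $0$ show that $M(u)\le\min\{n/u,\ \mathbb E\|Z\|^2\}$.

Fix $s>0$. Let $T'$ solve the same equation, driven by $dB_u$ up to time $s$ and by $U\,dB_u$ afterward. Then $T'$ has the law of $T$. Define $m'_u$, $Q'_u$ and $Z'=\lim m'_u$ accordingly. We have
$$Z-m_s=\int_s^\infty Q_u\,dB_u,\qquad Z'-m_s=\int_s^\infty Q'_uU\,dB_u.$$
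Write $\tilde Q_u=UQ_uU^T$. By the Itô isometry, (D.1) becomes
$$\int_s^\infty\mathbb E\operatorname{tr}(Q'_u\Lambda\tilde Q_u)\,du\le\mathbb E\operatorname{tr}(\Lambda UQ_s)+o(n).\tag{D.2}$$

The symmetric matrix $E=Q'_u+\tilde Q_u-\Lambda^{-1}/u$ satisfies $\operatorname{tr}(E\Lambda E)\ge0$. Expand this, using that $Q'_u$ has the law of $Q_u$ and that $U$ commutes with $\Lambda$. The result is
$$\mathbb E\operatorname{tr}(Q'_u\Lambda\tilde Q_u)\ge\frac{2M(u)}u-\frac{\operatorname{tr}\Lambda^{-1}}{2u^2}-\mathbb E\operatorname{tr}(\Lambda Q_u^2).$$
The Itô isometry also gives $\int_s^\infty\mathbb E\operatorname{tr}(\Lambda Q_u^2)\,du=\mathbb E\operatorname{tr}(\Lambda Q_s)$. The symmetric part of $\Lambda(I+U)$ has eigenvalues $(1+\cos\theta)/\phi\le1$. Therefore (D.2) implies
$$2\int_s^\infty\frac{M(u)}u\,du\le M(s)+\frac{\operatorname{tr}\Lambda^{-1}}{2s}+o(n),\tag{D.3}$$
uniformly in $s$.

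Integrate (D.3) over $1/P\le s\le1$. Since $M(u)\le n/u$, the left side gives at least
$$2\int_{1/P}^1M(u)\Big(1-\frac1{Pu}\Big)du\ge2\int_{1/P}^1M(u)\,du-2n.$$
Also $\int_0^{1/P}M\le n\|D\|_\infty^2+o(n)$. Hence
$$I(X;T_1)\le\tfrac14\operatorname{tr}\Lambda^{-1}\log P+n\big(1+\tfrac12\|D\|_\infty^2\big)+o(n).$$

Lemma 3 with $F=D$, together with $M(1)\le n$, gives $\mathsf H(X|T_1)\le bn+n\Gamma(\beta,P)+o(n)$. Add the two bounds, let $n\to\infty$, and let $R\uparrow C(P)$. We obtain
$$C(P)\le\frac{\log P}4\int\phi\,d\mu+\Gamma(\beta,P)+1+\tfrac12\|D\|_\infty^2+b.$$
The last three terms do not depend on $P$. So $d_+\le\frac12\int\phi\,d\mu+\beta$, and letting $\beta,\eta\to0$ finishes the proof. ∎

## Appendix E: Proof of Theorem 4

Concatenate blocks drawn from $Q\in\mathcal Q_n$. The $K$ zeros make the channel memoryless and the metric additive across blocks. For a memoryless channel with finite input alphabet and additive metric, i.i.d. random coding achieves every rate below (14) [4], [5]. The codewords that violate the power constraint form a vanishing fraction and can be deleted. Thus $C(P)\ge I_{\rm GMI}(Q)/n$.

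For the converse, fix $0<R<C(P)$ and $s>0$, and let $X$ be uniform on $\mathcal C_n$. Let $\pi_y$ be the law on $\mathcal C_n$ proportional to $e^{sq(x,y)}$. Then
$$\log\sum_xe^{sq(x,y)}=\mathsf H(\pi_y)+s\,\mathbb E_{\pi_y}q(x,y)\le\mathsf H(\pi_y)+s\max_xq(x,y).$$
By (C.1), the expectation in (14) is at least $nR-\mathbb E\,\mathsf H(\pi_Y)-o(n)$.

The map $y\mapsto\mathbb E_{\pi_y}\mathbf Ax$ has divergence $s\,\mathrm{Var}_{\pi_y}(\mathbf Ax)$. Gaussian integration by parts gives
$$s\sigma^2\,\mathbb E\,\mathrm{Var}_{\pi_Y}(\mathbf Ax)=\mathbb E\langle W,\mathbb E_{\pi_Y}\mathbf Ax\rangle\le n\sigma\|A\|_\infty\sqrt{P(1+\delta_n)}.$$
By the cube condition, $\mathrm{Var}_{\pi_y}(\mathbf C_Ax)\le2\,\mathrm{Var}_{\pi_y}(\mathbf Ax)+O(1)$. Lemma 3 with $F=A$ now yields
$$\limsup_{n\to\infty}\frac1n\mathbb E\,\mathsf H(\pi_Y)\le\frac{2b\|A\|_\infty\sqrt P}{s\sigma}+\Gamma(\beta,P).$$
This is arbitrarily small if we first take $\beta$ small and then $s$ large.

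Finally, append $K+1+\lceil n\delta_n\rceil$ zeros to every codeword. The uniform law on the resulting code belongs to $\mathcal Q_{n'}$, where $n'=n+o(n)$. Only the first $K$ new outputs enter the metric. By the cube condition, they change each difference $q(x,Y)-q(X,Y)$ by $O(\sqrt n+\sum_{t=n+1}^{n+K}|W_t|)$, uniformly in $x$. So the expectation in (14) changes by $o(n)$, and the supremum in Theorem 4 is at least $R$. ∎

## References

[1] W. Huleihel, S. Salamatian, N. Merhav and M. Médard, "Gaussian intersymbol interference channels with mismatch," arXiv:1706.05883, 2017; *IEEE Trans. Inf. Theory*, 2019. Theorem numbers refer to the arXiv version.

[2] N. Merhav, G. Kaplan, A. Lapidoth and S. Shamai, "On information rates for mismatched decoders," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[3] J. Scarlett, A. Guillén i Fàbregas, A. Somekh-Baruch and A. Martinez, "Information-theoretic foundations of mismatched decoding," *Found. Trends Commun. Inf. Theory*, vol. 17, 2020.

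[4] G. Kaplan and S. Shamai, "Information rates and error exponents of compound channels with application to antipodal signaling in a fading environment," *AEÜ*, vol. 47, 1993.

[5] A. Ganti, A. Lapidoth and E. Telatar, "Mismatched decoding revisited: General alphabets, channels with memory, and the wide-band limit," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[6] I. Csiszár and P. Narayan, "Channel capacity for a given decoding metric," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[7] A. Lapidoth, "Mismatched decoding and the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[8] A. Somekh-Baruch, "On achievable rates for channels with mismatched decoding," arXiv:1305.0547.

[9] J. Scarlett, A. Martinez and A. Guillén i Fàbregas, "Multiuser random coding techniques for mismatched decoding," arXiv:1311.6635.

[10] E. Asadi Kangarshahi and A. Guillén i Fàbregas, "A single-letter upper bound to the mismatch capacity," arXiv:2004.01785.

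[11] A. Somekh-Baruch, "A single-letter upper bound on the mismatch capacity via multicast transmission," arXiv:2007.14322.

[12] A. Somekh-Baruch, "Upper bounds on the mismatched reliability function and capacity using a genie receiver," arXiv:2203.08524.

[13] F. Molina and A. Guillén i Fàbregas, "Mismatch capacity under stochastic decoding," arXiv:2604.17964.

[14] J. Scarlett, "Diagnosing the refuted mismatched decoding converse for binary-input channels," arXiv:2609.28109.

[15] I. C. Abou-Faycal, "An information theoretic study of reduced-complexity receivers for intersymbol interference channels," Ph.D. dissertation, MIT, 2001.

[16] A. Pastore, T. Koch and J. Rodríguez Fonollosa, "A rate-splitting approach to fading channels with imperfect channel-state information," arXiv:1301.6120.

[17] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

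[18] T. Alberts, Y. Xu and Q. Ye, "Joint stochastic localization and applications," arXiv:2505.13410.

[19] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
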